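\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[left=30mm,right=20mm,top=25mm,bottom=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tM}{\widetilde M}
\newcommand{\tf}{\tilde f}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}_a}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Stationary isothermic hypersurfaces in closed manifolds\\ of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the heat equation on a closed real analytic manifold of nonpositive curvature and of any dimension. Suppose that the initial temperature is supported in a simply connected open set. We show that every stationary isothermic set is a finite union of closed totally geodesic hypersurfaces, up to a set of codimension two. On locally symmetric spaces we determine exactly which hypersurfaces can keep temperature zero. This solves, for these spaces, the problem of Agranovsky and Quinto on stationary sets of the heat and wave equations.
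\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected real analytic Riemannian manifold of dimension $N\ge2$ with nonpositive sectional curvature. Denote by $\pi:\tM\to M$ its universal covering and by $\Gamma$ the group of deck transformations. A tilde indicates the lift of a function to $\tM$.

For a real function $f\in L^2(M)$, let $u=e^{t\Delta}f$ be the solution of
\begin{equation}\label{heat}
u_t=\Delta u\ \mbox{ in } M\times(0,+\infty)\quad\mbox{and}\quad u=f\ \mbox{ on } M\times\{0\}.
\end{equation}
Each function $a:(0,+\infty)\to\R$ determines a \emph{stationary isothermic set}
\[
S_a=\{x\in M:\ u(x,t)=a(t)\ \mbox{ for every } t>0\}.
\]
The set $S_0$ is also the set of points that stay at rest under the wave with initial position $f$ and zero initial velocity. Indeed, both are the common zero set of the spectral components of $f$.

A \emph{reflection} of $\tM$ is an isometric involution whose fixed point set, called its \emph{mirror}, is a hypersurface. Suppose that $\tf\circ\sigma=-\tf$ for a reflection $\sigma$. The heat kernel $\widetilde H$ of $\tM$ is invariant under $\sigma$, and hence
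\begin{equation}\label{odd}
\tilde u(\sigma x,t)=\int_{\tM}\widetilde H(t,x,y)\,\tf(\sigma y)\,dV_y=-\tilde u(x,t).
\end{equation}
Thus $S_0$ contains the projection of the mirror, which is totally geodesic.

Our aim is to prove that curved hypersurfaces never occur when the data are localized. We use either of the following two conditions.
\begin{itemize}
\item[(A)] The set $\supp\tf$ has a nonempty compact subset $K$ which is open in $\supp\tf$.
\item[(B)] The curvature is negative, and $\supp\tf$ has a nonempty subset $K$, open and closed in $\supp\tf$, which does not accumulate at every point of the sphere at infinity.
\end{itemize}
Condition (A) holds if $f\ne0$ and $\supp f$ lies in a simply connected open set, such as the complement of the cut locus of a point. In negative curvature, (B) also allows data supported, for instance, in a thin tube about a simple closed geodesic.

\begin{theorem}\label{th1}
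Let $u$ be the solution of \eqref{heat}, where $f$ satisfies {\rm(A)} or {\rm(B)}. Then, for every function $a$,
\begin{equation}\label{structure}
S_a=\Sigma_1\cup\dots\cup\Sigma_k\cup V,
\end{equation}
where $k\ge0$, each $\Sigma_i$ is a closed immersed totally geodesic hypersurface, and $V$ is a finite union of analytic submanifolds of dimension at most $N-2$.
\end{theorem}

In particular, data supported in a given simply connected open set are determined by the temperature, or by the wave, on any piece of a smooth hypersurface which is not totally geodesic. If $M$ has no closed immersed totally geodesic hypersurface, then any piece of a smooth hypersurface suffices. This is the case when $\tM$ is an irreducible symmetric space of nonconstant curvature \cite{Iw}.

Let us comment on the hypotheses. In $\R^N$, in hyperbolic space and in the round sphere, radial data supported in a small ball have curved stationary isothermic hypersurfaces. So neither the compactness of $M$ nor the curvature condition can be dropped. Nor is it enough to assume that $\supp f\ne M$. On the flat torus $(\R/2\pi\mathbb Z)^3$, the solution with data $\phi(x_1)(\cos x_2+2\cos x_3)$ vanishes on a curved cylinder for every $\phi$.

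For locally symmetric spaces, of any rank, the zero sets can be described exactly.

\begin{theorem}\label{th2}
Suppose in addition that $\tM$ is a symmetric space.
\begin{itemize}
\item[\rm(1)] If $f$ satisfies {\rm(A)}, then the isometries $\gamma$ of $\tM$ with $\tf\circ\gamma=\pm\tf$ form a discrete group $G_f\supset\Gamma$. For $a=0$, the set $\Sigma_1\cup\dots\cup\Sigma_k$ in \eqref{structure} is the projection of the union of the mirrors of all reflections $\sigma$ with $\tf\circ\sigma=-\tf$.
\item[\rm(2)] Conversely, let $G\supset\Gamma$ be a discrete group of isometries of $\tM$, and let $\epsilon:G\to\{\pm1\}$ be a homomorphism which is trivial on $\Gamma$. Then there is $f\in C^\infty(M)$ satisfying {\rm(A)} such that $S_0$ contains the projection of the mirror of every reflection $\sigma\in G$ with $\epsilon(\sigma)=-1$.
\end{itemize}
\end{theorem}

The problem of describing $S_0$ for localized data goes back to Agranovsky and Quinto \cite{AQ96}, who solved it in $\R^2$; see \cite{AK,Ag} for partial results in $\R^N$. The closest earlier work is \cite{AQ03}. It treats the fundamental domain of a Euclidean crystallographic reflection group, with data supported in its interior, and shows that the stationary hypersurfaces are mirrors of a larger crystallographic group. Theorems \ref{th1} and \ref{th2} give the corresponding answer on curved spaces, and Theorem \ref{th1} also allows a nonzero temperature $a(t)$. We know of no earlier result of this kind for a closed nonflat manifold of nonpositive curvature.

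Stationary isothermic surfaces are studied in \cite{MS} and, for characteristic functions in curved spaces, in \cite{BS,MNR}. There the hypersurface is tied to the boundary of a domain. Here it is arbitrary, and may be far from the support of $f$. Hypersurfaces on which many eigenfunctions vanish are studied in \cite{BR} for flat tori, and in \cite{TZ} under an asymmetry hypothesis and for subsequences of positive density. We use no information on the density or the equidistribution of the spectral components of $f$. We do not settle the conjecture of \cite{AQ96} in $\R^N$, $N\ge3$. Also, when $\tM$ is not symmetric, we do not prove that the $\Sigma_i$ come from mirrors.

The proof of Theorem \ref{th1} has two steps. First, a geodesic which narrowly misses a curved hypersurface meets its complexification transversally at a nonreal point. We show that the short time WKB expansion of the temperature on the hypersurface, continued to that point, is an FBI transform of the data. Stationarity then forces an open set of geodesics to be free of analytic singularities. Secondly, distant copies of $K$ in $\tM$ send analytic singularities along a dense set of geodesics, which gives a contradiction. The use of the heat kernel as an FBI transform is due to Golse, Leichtnam and Stenzel \cite{GLS}. Complexification was used to exploit the curvature of a hypersurface in \cite{BR,ET}. The idea of detecting singularities at the boundary of the support comes from \cite{AQ96,AQ03}.

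\vskip 2ex
Section \ref{sec2} collects the results that we need on the heat kernel and on analytic wave front sets. We prove Theorem \ref{th1} in section \ref{sec3} and Theorem \ref{th2} in section \ref{sec4}. The Appendix contains a proof of the heat kernel expansion in the form used here.

\section{Preliminaries}\label{sec2}

Write $d$ for the Riemannian distance and $\|\cdot\|$ for the norm of $L^2(M)$. For a vector $v$ in the unit tangent bundle $SM$, let $c_v$ be the geodesic with $c_v'(0)=v$, and put $v^\flat=g(v,\cdot)$. We recall that $u$ is real analytic on $M\times(0,+\infty)$.

The following expansion is essentially contained in \cite{GLS}. It is proved in section \ref{sec5}.

\begin{lemma}\label{le:wkb}
Fix analytic coordinates centered at $p\in M$. There are a polydisc $Q\subset\C^N$ centered at $0$, a constant $C_0$, and holomorphic functions $U_k$ on $Q\times Q$ with the following properties. Put $\beta=1/(4C_0)$.
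\begin{itemize}
\item[\rm(1)] The function $d^2(x,y)$ has a bounded holomorphic extension to $Q\times Q$, $U_0$ has no zeros, and $|U_k|\le C_0^{k+1}k!$ for every $k\ge0$.
\item[\rm(2)] Let $\chi\in C_c^\infty(Q\cap\R^N)$ equal $1$ near $0$. There are $C,c>0$ such that
\[
\Big|(4\pi t)^{\frac N2}e^{t\Delta}\psi(x)-\int e^{-\frac{d^2(x,y)}{4t}}\sum_{k\le\beta/h}U_k(x,y)t^k\,\chi(y)\psi(y)\,dV_y\Big|\le Ce^{-\frac ch}\|\psi\|
\]
for all $\psi\in L^2(M)$, all real $x$ near $0$, all small $h>0$, and $h/2\le t\le 2h$.
\end{itemize}
\end{lemma}

By the choice of $\beta$,
\begin{equation}\label{sum}
\sum_{k\le\beta/h}|U_k|\,|t|^k\le C_0\sum_{k\ge0}2^{-k}=2C_0\quad\mbox{for } t\in\C,\ |t|\le2h.
\end{equation}

We denote the analytic wave front set by $\WF$. We quote its characterization by general FBI transforms from \cite[Sections 6 and 7]{Sj}; see also \cite{HS}.

\begin{proposition}[\cite{Sj}]\label{pr:fbi}
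Let $\varphi(Z,Y)$ be holomorphic near $(Z_0,Y_0)\in\C^n\times\R^n$, and suppose that at this point
\begin{equation}\label{fbi}
\eta_0:=-\varphi_Y\in\R^n\setminus\{0\},\qquad \Im\varphi_{YY}>0,\qquad \det\varphi_{ZY}\ne0 .
\end{equation}
Let $a_k(Z,Y)$ be holomorphic on a fixed neighborhood of $(Z_0,Y_0)$, with $a_0(Z_0,Y_0)\neq0$ and $|a_k|\le AB^kk!$, and let $0<\beta\le1/(2B)$. Let $\chi$ be a smooth cutoff with sufficiently small support, equal to $1$ near $Y_0$. Suppose that a distribution $w$ satisfies, for some $C,\varepsilon>0$,
\[
\Big|\int e^{i\varphi(Z,Y)/h}\sum_{k\le\beta/h}a_k(Z,Y)h^k\,\chi(Y)w(Y)\,dY\Big|\le Ce^{(-\Im\varphi(Z_0,Y_0)-\varepsilon)/h}
\]
for all $Z$ near $Z_0$ and all small $h>0$. Then $(Y_0,\eta_0)\notin\WF(w)$.
\end{proposition}

Next, let $w(t)=\cos(t\sqrt{-\Delta})f$. It solves $w_{tt}=\Delta w$ in $\R\times M$, and $\|w(t)\|\le\|f\|$. We introduce the set of singular directions
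\begin{equation}\label{W}
\mathcal W=\{v\in S_yM:\ y\in M \mbox{ and } (t,y;\omega,v^\flat)\in\WF(w)\mbox{ for some } t,\omega\in\R\}.
\end{equation}

\begin{lemma}\label{le:W}
The set $\mathcal W$ has the following properties.
\begin{itemize}
\item[\rm(1)] It is invariant under the geodesic flow.
\item[\rm(2)] Let $\phi$ be real analytic near $y\in\supp f$, with $|\nabla\phi(y)|=1$. If the restriction of $\phi$ to $\supp f$ has a local maximum or minimum at $y$, then $\pm\nabla\phi(y)\in\mathcal W$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.\ }
By \cite[Theorem 8.6.1]{Ho}, $\WF(w)$ is contained in $\{\omega^2=|\eta|^2\}$. By the propagation of analytic singularities (\cite{Ho71}, \cite[Section 9]{Sj}), it is a union of null bicharacteristics. These are, up to scaling, the curves $s\mapsto(t\mp s,c_v(s);\pm1,c_v'(s)^\flat)$. This gives (1).

In the situation of (2), \cite[Theorem 8.5.6]{Ho} yields $(y,\pm d\phi(y))\in\WF(f)$. Since $\WF(w)$ contains no multiple of $dt$, the restriction theorem \cite[Theorem 8.5.1]{Ho} applies to $f=w|_{t=0}$. It shows that every $(y,\eta)\in\WF(f)$ satisfies $(0,y;\omega,\eta)\in\WF(w)$ for some $\omega$. \qed

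\section{Proof of Theorem \ref{th1}}\label{sec3}

Let $\Sigma\subset S_a$ be an embedded real analytic hypersurface. In subsections \ref{sub1} and \ref{sub2} we prove that $\Sigma$ is totally geodesic. We argue by contradiction, and assume that its second fundamental form does not vanish on some unit vector $e\in T_p\Sigma$.

Write $f=\sum_\lambda f_\lambda$ with $-\Delta f_\lambda=\lambda f_\lambda$, the sum being over distinct eigenvalues. For $x,x'\in\Sigma$ we have
\[
\sum_\lambda e^{-\lambda t}\big(f_\lambda(x)-f_\lambda(x')\big)=0\quad\mbox{for every } t>0 .
\]
By uniqueness for Dirichlet series, each $f_\lambda$ is constant on $\Sigma$. Consequently, for every $t_1\in\R$, the function $\psi=w(t_1)=\sum_\lambda\cos(t_1\sqrt\lambda)f_\lambda$ has the property that
\begin{equation}\label{stat}
e^{t\Delta}\psi\ \mbox{ is constant on $\Sigma$ for each } t>0 .
\end{equation}

Choose analytic coordinates centered at $p$ in which $\Sigma=\{x_N=0\}$, and write $X(s)=(s,0)$ for $s\in\C^{N-1}$. The assumption on $e$ means that $(x_N\circ c_e)''(0)\ne0$. After changing the sign of $x_N$ if necessary, we have
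\begin{equation}\label{curved}
(x_N\circ c_e)(0)=(x_N\circ c_e)'(0)=0,\qquad (x_N\circ c_e)''(0)>0 .
\end{equation}

\subsection{Proving that $\mathcal W$ misses an open set of directions}\label{sub1}

Let $Q$, $U_k$ and $\beta$ be as in Lemma \ref{le:wkb}. Shrinking $Q$, we may assume that $\xi(x,y)=\exp_y^{-1}x$ is holomorphic on $Q\times Q$ and is inverse to the holomorphic extension of $\exp_y$. By analytic continuation,
\begin{equation}\label{dist}
d^2(x,y)=g_y(\xi,\xi),\qquad \partial_y d^2(x,y)=-2g_y(\xi,\cdot),
\end{equation}
where $g_y$ is extended complex bilinearly. The Hessian of $d^2(0,\cdot)$ at $0$ is positive definite. Hence there are a real ball $B\subset Q$ centered at $0$ and $0<r\le1/2$ such that
\begin{equation}\label{convex}
y\mapsto\Re\frac{d^2(X(s),y)}{\zeta}\ \mbox{ has positive definite Hessian on } \overline B
\end{equation}
for all $(s,\zeta)$ in the polydisc $P_r=\{|s_j|<r,\ |\zeta-1|<r\}\subset\C^N$.

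Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $0$. For $\psi\in L^2(M)$ we define a holomorphic function on $P_r$ by
\begin{equation}\label{T}
T_h\psi(s,\zeta)=\int e^{-\frac{d^2(X(s),y)}{4h\zeta}}\sum_{k\le\beta/h}U_k(X(s),y)(h\zeta)^k\,\chi(y)\psi(y)\,dV_y .
\end{equation}
In general it grows exponentially in $1/h$ at nonreal $s$. We first show that \eqref{stat} prevents this.

\begin{lemma}\label{le:bound}
There are $r'\in(0,r)$ and $C$ such that $|T_h\psi|\le C\|\psi\|$ on $P_{r'}$, for all small $h>0$ and all $\psi$ satisfying \eqref{stat}.
\end{lemma}

\noindent{\it Proof.\ }
We may assume that $\|\psi\|=1$ and that $r$ is so small that Lemma \ref{le:wkb}(2) applies at all real points $X(s)$ with $|s_j|<r$. Since $d^2(0,y)\ge0$ for real $y$ and $\Re(1/\zeta)>0$, \eqref{sum} gives
\begin{equation}\label{center}
|T_h\psi(0,\zeta)|\le C\quad\mbox{for } |\zeta-1|<r .
\end{equation}
Set $D(s,\zeta)=T_h\psi(s,\zeta)-T_h\psi(0,\zeta)$. By \eqref{sum}, there is $C_1>0$ with $|D|\le Ce^{C_1/h}$ on $P_r$. By \eqref{stat} and Lemma \ref{le:wkb}(2) with $t=h\zeta$, we have $|D|\le Ce^{-c/h}$ at the real points of $P_r$.

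We now use the two constants theorem. In a half disc, the harmonic measure of the diameter tends to $1$ at the center. Applying this in each of the $N$ variables in turn, we find for every $\vartheta\in(0,1)$ a radius $r'$, depending only on $r,N,\vartheta$, such that
\[
|D|\le C\big(e^{C_1/h}\big)^{1-\vartheta}\big(e^{-c/h}\big)^{\vartheta}\quad\mbox{on } P_{r'} .
\]
The choice $\vartheta=C_1/(C_1+c)$ gives $|D|\le C$. Together with \eqref{center}, this proves the lemma. \qed

\vskip 2ex
Let us next find the geodesics that meet the complexification of $\Sigma$ at nonreal points. For $v\in SM$ near $e$, the geodesic $c_v(z)$ extends holomorphically to a fixed disc about $z=0$. Put $\rho_v(z)=x_N(c_v(z))$. By \eqref{curved} and Rouch\'e's theorem, we can choose a small $\delta>0$ and an open neighborhood $\mathcal O$ of $e$ in $SM$ such that, for every $v\in\mathcal O$:
\begin{itemize}
\item[(i)] $\rho_v$ has exactly two zeros in $|z|<\delta$, counted with multiplicity;
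\item[(ii)] $\rho_v''>0$ on $[-\delta,\delta]$;
\item[(iii)] for $|z|\le\delta$, the point $c_v(z)$ lies in $Q$ and all its coordinates have modulus less than $r'$, and for real such $z$ we have $\chi=1$ near $c_v(z)$.
\end{itemize}
We set
\[
\mathcal U=\{v\in\mathcal O:\ \rho_v>0\ \mbox{ on } [-\delta,\delta]\}.
\]
This set is open. It is also nonempty. Indeed, take $v\in\mathcal O$ based at $(0,\dots,0,\varepsilon)$, with $\varepsilon>0$ small and $dx_N(v)=0$. Then $\rho_v(0)>0$ and $\rho_v'(0)=0$, so $v\in\mathcal U$ by (ii).

\begin{proposition}\label{pr:hole}
We have $\mathcal U\cap\mathcal W=\emptyset$.
\end{proposition}

\noindent{\it Proof.\ }
Let $v\in\mathcal U$. The function $\rho_v$ is real on the real axis and has no zero in $[-\delta,\delta]$. Hence its two zeros are of the form $\alpha\pm i\tau$ with $\tau>0$, and they are simple. Put $y_0=c_v(\alpha)$ and $v_0=c_v'(\alpha)$. By (iii),
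\[
c_v(\alpha-i\tau)=X(s_0)\quad\mbox{with } (s_0,1)\in P_{r'},\qquad\mbox{and}\qquad \xi(X(s_0),y_0)=-i\tau v_0 .
\]

Consider the phase of \eqref{T},
\[
\varphi^0(s,\zeta,y)=\frac{i}{4\zeta}\,d^2(X(s),y),\qquad\mbox{for which}\qquad -\varphi^0_y=\frac i{2\zeta}\,g_y\big(\xi(X(s),y),\cdot\big)
\]
by \eqref{dist}. At the point $(s_0,1,y_0)$ we obtain
\begin{equation}\label{values}
-\varphi^0_y=\frac\tau2\,v_0^\flat,\qquad -\Im\varphi^0=\frac{\tau^2}4,\qquad \Im\varphi^0_{yy}>0,
\end{equation}
where the last inequality comes from \eqref{convex}.

We claim that the mixed Hessian of $\varphi^0$ in $(s,\zeta)$ and $y$ is nonsingular at this point. This amounts to saying that the map $(s,\zeta)\mapsto\xi(X(s),y_0)/\zeta$ has a nonsingular differential at $(s_0,1)$. Its partial derivatives are $\partial_{s_1}\xi,\dots,\partial_{s_{N-1}}\xi$ and $-\xi=i\tau v_0$. The differential of $\exp_{y_0}$ at $-i\tau v_0$ sends them to
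\[
\partial_{x_1},\ \dots,\ \partial_{x_{N-1}},\qquad i\tau\,c_v'(\alpha-i\tau).
\]
The $N$-th component of the last vector is $i\tau\rho_v'(\alpha-i\tau)$, which is nonzero because the zero is simple. So these vectors are independent, and the claim follows.

Now fix $t_0,\omega\in\R$, and choose $\chi_0\in C_c^\infty(\R)$ equal to $1$ near $t_0$. We introduce the variables $Z=(\theta,s,\zeta)$ and $Y=(t,y)$, and define
\[
\mathcal T_h(Z)=\int_\R e^{-\frac{(\theta-t)^2}{4h}}\,\chi_0(t)\,T_h[w(t)](s,\zeta)\,dt .
\]
This is a transform of $w$ of the type in Proposition \ref{pr:fbi}, with $n=N+1$ and
\[
\varphi(Z,Y)=\frac i4(\theta-t)^2+\varphi^0(s,\zeta,y),\qquad a_k=U_k(X(s),y)\,\zeta^k\sqrt{\det g(y)} .
\]
Take $Z_0=(t_0-2i\omega,s_0,1)$ and $Y_0=(t_0,y_0)$. By \eqref{values} and the claim, \eqref{fbi} holds at $(Z_0,Y_0)$, and
\[
\eta_0=\Big(\omega,\frac\tau2v_0^\flat\Big),\qquad -\Im\varphi(Z_0,Y_0)=\omega^2+\frac{\tau^2}4 .
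\]
On the other hand, every $w(t)$ satisfies \eqref{stat}, and $\|w(t)\|\le\|f\|$. Hence Lemma \ref{le:bound} yields, for $Z$ near $Z_0$,
\begin{equation}\label{gain}
|\mathcal T_h(Z)|\le Ce^{\frac{(\Im\theta)^2}{4h}}\le Ce^{\left(\omega^2+\frac{\tau^2}8\right)/h}.
\end{equation}

It remains to reduce the support of the cutoff $\chi_0\chi$. By \eqref{convex}, the function $-\Im\varphi(Z_0,\cdot)$ is strictly concave on $\R\times B$, and $Y_0$ is its critical point. Thus replacing $\chi_0\chi$ by any cutoff of smaller support which equals $1$ near $Y_0$ changes $\mathcal T_h$, near $Z_0$, by
\[
O\big(e^{(\omega^2+\tau^2/4-\varepsilon)/h}\big)\quad\mbox{for some } \varepsilon>0 .
\]
Therefore \eqref{gain} and Proposition \ref{pr:fbi} give
\[
\Big(t_0,y_0;\omega,\frac\tau2v_0^\flat\Big)\notin\WF(w).
\]
Since $t_0$ and $\omega$ are arbitrary and $\WF(w)$ is conic, $v_0\notin\mathcal W$. By Lemma \ref{le:W}(1), $v\notin\mathcal W$. \qed

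\vskip 2ex
So far neither the curvature of $M$ nor the support of $f$ has played a role.

\subsection{Proving that $\mathcal W$ is dense and $\Sigma$ is totally geodesic}\label{sub2}

Let $\widetilde{\mathcal W}\subset S\tM$ be the preimage of $\mathcal W$. Lemma \ref{le:W} holds equally for $\widetilde{\mathcal W}$ and $\tf$. We use standard facts on nonpositive curvature from \cite{Ba,Eb}. In particular, for every $x\in\tM$ the map $\exp_x$ is an analytic diffeomorphism, and $\exp_x^{-1}$ does not increase distances.

Assume first (A), and let $v\in S_x\tM$. Since $M$ is compact, there are $R>0$ and $\gamma_j\in\Gamma$ such that $\gamma_jK$ lies in the ball of radius $R$ about $c_v(j)$, for every $j\in\mathbb N$. For $j>R$, choose a point $y_j\in\gamma_jK$ at maximal distance from $x$, and write
\[
y_j=\exp_x(\ell_jv_j),\qquad \ell_j>0,\quad |v_j|=1 .
\]
The set $\gamma_jK$ is open in $\supp\tf$. So the restriction of $d(x,\cdot)$ to $\supp\tf$ has a local maximum at $y_j$. Lemma \ref{le:W}(2) gives $c_{v_j}'(\ell_j)\in\widetilde{\mathcal W}$, and Lemma \ref{le:W}(1) gives $v_j\in\widetilde{\mathcal W}$. Moreover,
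\begin{equation}\label{dense}
|\ell_jv_j-jv|\le d(y_j,c_v(j))\le R .
\end{equation}
Hence $v_j\to v$, and $\mathcal W$ is dense in $SM$.

Assume next (B). The points at infinity at which $K$ does not accumulate form a nonempty open set. The geodesic flow of $M$ is topologically transitive, so the vectors whose $\omega$-limit set is all of $SM$ are dense. We may therefore choose a point $\xi_\infty$ in that open set which is the endpoint of a lift of the geodesic of such a vector. In negative curvature, rays with a common endpoint converge to each other after a shift of the parameter. Hence every ray ending at $\xi_\infty$ projects to a dense orbit in $SM$.

Let $b$ be a Busemann function at $\xi_\infty$, decreasing toward $\xi_\infty$. Its sublevel sets accumulate at infinity only at $\xi_\infty$. Thus they meet $K$ in compact sets, and $b$ attains its minimum over $K$ at some point $y$. Let $c$ be the unit speed ray from $y$ to $\xi_\infty$. For $y'\in K$,
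\[
d(c(1),y')\ge b(y')-b(c(1))\ge1=d(c(1),y).
\]
Since $K$ is open in $\supp\tf$, Lemma \ref{le:W}(2) gives $c'(0)\in\widetilde{\mathcal W}$. By Lemma \ref{le:W}(1), $\mathcal W$ is again dense.

In either case we have a contradiction to Proposition \ref{pr:hole}, because $\mathcal U$ is open and nonempty. We conclude that every embedded real analytic hypersurface contained in $S_a$ is totally geodesic.

\subsection{Proving the decomposition \eqref{structure}}\label{sub3}

We may assume that $S_a$ contains a point $x_0$. Since $u$ is analytic in $t$, the set $S_a$ is the zero set of the real analytic function
\[
\Theta(x)=\int_1^2\big(u(x,t)-u(x_0,t)\big)^2dt .
\]
If $\Theta\equiv0$, then $f$ is constant, which is incompatible with both (A) and (B). Hence $S_a$ is a proper compact analytic subset of $M$. It is therefore a finite union of connected analytic submanifolds of dimension at most $N-1$ (see \cite{BM}), and it has finite $(N-1)$-dimensional Hausdorff measure (see \cite[3.4.8]{Fe}). Let $V$ be the union of those submanifolds whose dimension is at most $N-2$.

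Let $\mathcal P$ be the family of complete connected totally geodesic hypersurfaces of $\tM$ contained in $\pi^{-1}(S_a)$. Consider one of the submanifolds of dimension $N-1$, a local lift $\widetilde\Sigma$ of it, and a point $x\in\widetilde\Sigma$. By subsection \ref{sub2}, $\widetilde\Sigma$ is totally geodesic. Thus the properly embedded analytic hypersurface $P=\exp_x(T_x\widetilde\Sigma)$ coincides with $\widetilde\Sigma$ near $x$. Both its second fundamental form and $\Theta\circ\pi$ vanish on an open subset of $P$, and hence on all of $P$. So $P\in\mathcal P$, and we obtain
\begin{equation}\label{P}
S_a=V\cup\bigcup_{P\in\mathcal P}\pi(P).
\end{equation}

Two distinct members of $\mathcal P$ can only meet transversally, and so they meet in a set of $(N-1)$-dimensional measure zero. If $P\in\mathcal P$ meets a ball of radius $R$, then its area in the concentric ball of radius $R+1$ is at least that of the Euclidean unit $(N-1)$-ball. Since $\pi^{-1}(S_a)$ has locally finite measure, the family $\mathcal P$ is locally finite. It is also $\Gamma$-invariant.

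Let $\mathcal F\subset\tM$ be compact with $\pi(\mathcal F)=M$. Only finitely many members of $\mathcal P$ meet $\mathcal F$, so $\mathcal P$ consists of finitely many $\Gamma$-orbits. Fix $P\in\mathcal P$, and let $\gamma_1P,\dots,\gamma_lP$ be its translates that meet $\mathcal F$. Given $x\in P$, choose $\gamma\in\Gamma$ with $\gamma x\in\mathcal F$. Then $\gamma P=\gamma_iP$ for some $i$, and $\gamma_i^{-1}\gamma$ preserves $P$ and maps $x$ into $\gamma_i^{-1}\mathcal F$. Hence the stabilizer of $P$ acts cocompactly on $P$, and $\pi(P)$ is a closed immersed totally geodesic hypersurface. With \eqref{P}, this finishes the proof of Theorem \ref{th1}. \qed

\section{Proof of Theorem \ref{th2}}\label{sec4}

Let $f$ satisfy (A). The group $G_f$ is a closed subgroup of the isometry group of $\tM$, and hence is a Lie group. Its identity component $G^0$ preserves $\supp\tf$ and has connected orbits. Each $\gamma K$, $\gamma\in\Gamma$, is open and closed in $\supp\tf$, and so is preserved by $G^0$. Thus $G^0$ fixes every point $\gamma o$, where $o$ is the circumcenter of $K$. The estimate \eqref{dense}, with $K$ replaced by $\{o\}$ and $x=o$, shows that the directions from $o$ to the points $\gamma o$ are dense in $S_o\tM$. Therefore $G^0$ acts trivially on $T_o\tM$. It follows that $G^0$ is trivial and $G_f$ is discrete.

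Let $\mathcal P$ be the family of subsection \ref{sub3} for $a=0$. By \eqref{odd}, it contains the mirror of every reflection $\sigma$ with $\tf\circ\sigma=-\tf$. We show that it has no other members.

Take $P\in\mathcal P$, $x\in P$, and a unit normal $\nu$ to $P$ at $x$. Since $P$ is totally geodesic, the Codazzi equation gives $g(R(X_1,X_2)X_3,\nu)=0$ for $X_1,X_2,X_3\in T_xP$. The components of the curvature tensor in which $\nu$ occurs three times vanish by antisymmetry. Hence the linear reflection of $T_x\tM$ in $T_xP$ preserves the curvature tensor. As $\tM$ is symmetric and simply connected, Cartan's theorem (see \cite[Chapter VI, Section 7]{KN}) shows that this linear map is the differential of an isometry $\sigma$. Then $\sigma$ is a reflection with mirror $\exp_x(T_xP)=P$.

Set $U(x,t)=\tilde u(x,t)+\tilde u(\sigma x,t)$, and let $\rho$ be the signed distance to $P$. On $P\times(0,+\infty)$ we have $U=0$ because $\pi(P)\subset S_0$, and $\partial_\rho U=0$ because $U$ is even. In Fermi coordinates the heat equation reads
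\[
\partial_\rho^2U=U_t-(\Delta\rho)\,\partial_\rho U-\Delta_\rho U,
\]
where $\Delta_\rho$ is the Laplacian of the level sets of $\rho$. Differentiating this equation repeatedly in $\rho$, we see by induction that $\partial_\rho^jU=0$ on $P\times(0,+\infty)$ for every $j$. By analyticity, $U\equiv0$. Letting $t\to0$ gives $\tf\circ\sigma=-\tf$, and (1) is proved.

For (2), note that the fixed point sets of the nontrivial elements of $G$ form a countable family of closed nowhere dense sets. So some point of $\tM$ has trivial stabilizer. Since $G$ acts properly, there is a ball $B$ about this point such that the sets $\gamma\overline B$, $\gamma\in G$, are pairwise disjoint. Choose $0\ne\phi\in C_c^\infty(B)$ and set
\[
\tf=\sum_{\gamma\in G}\epsilon(\gamma)\,\phi\circ\gamma^{-1}.
\]
Then $\tf\circ\gamma=\epsilon(\gamma)\tf$ for every $\gamma\in G$. In particular, $\tf$ is the lift of a smooth function $f$ on $M$, and (A) holds with $K=\supp\phi$. Assertion (2) now follows from \eqref{odd}. \qed

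\section{Appendix: proof of Lemma \ref{le:wkb}}\label{sec5}

Choose an analytic orthonormal frame near a point of $M$, and use it to write $x=\exp_y\xi$. Then $(\xi,y)$ are holomorphic coordinates on a complex neighborhood of the corresponding point of the diagonal, and $d^2(x,y)=\sum_j\xi_j^2$. Let $g_y(\xi)$ be the matrix of the metric in the normal coordinates $\xi$. The Hadamard--Minakshisundaram coefficients are given by $U_0=(\det g_y(\xi))^{-1/4}$ and $U_k=U_0b_k$, where
\[
b_0=1,\qquad b_k(\xi,y)=\int_0^1s^{k-1}(Lb_{k-1})(s\xi,y)\,ds,\qquad Lb=U_0^{-1}\Delta_x(U_0b).
\]
With $\mathcal G=(4\pi t)^{-N/2}e^{-d^2/4t}$, they satisfy (see \cite{BGM})
\begin{equation}\label{transport}
(\partial_t-\Delta_x)\Big(\mathcal G\sum_{k\le m}U_kt^k\Big)=-\mathcal G\,t^m\Delta_xU_m .
\end{equation}

The operator $L$ is of second order in $\xi$. Its coefficients are bounded and holomorphic for $\max_j|\xi_j|<r_0\le1$ and for $y$ in a fixed complex neighborhood. Put $\delta(\xi)=r_0-\max_j|\xi_j|$. If $b$ is holomorphic and $|b|\le A\delta^{-l}$, then Cauchy's estimate on a disc of radius $\delta/(l+1)$ gives
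\[
|\partial_{\xi_j}b|\le e(l+1)A\delta^{-l-1}.
\]
Hence $|b|\le A\delta^{-2k+2}$ implies $|Lb|\le Ck^2A\delta^{-2k}$, with $C$ independent of $k$. Since $\delta(s\xi)\ge\delta(\xi)$ and $\int_0^1s^{k-1}ds=1/k$, induction gives
\[
|b_k|\le C^kk!\,\delta^{-2k}.
\]
This proves (1). By compactness and Cauchy's estimates, we can choose $r_1>0$ and enlarge $C_0$ so that $U_k$, $\nabla_xU_k$ and $\Delta_xU_k$ are bounded by $C_0^{k+1}k!$ for all real $x,y$ with $d(x,y)<r_1$. We take $Q$ so small that its real part has diameter less than $r_1/2$.

Let $\kappa$ be a smooth function which equals $1$ on $[0,r_1/2]$ and is supported in $[0,r_1)$. Put $m=\lfloor\beta/h\rfloor$ and
\[
E(t,x,y)=\kappa(d(x,y))\,\mathcal G\sum_{k\le m}U_kt^k .
\]
Let $h$ be so small that $m\ge N/2$, and let $0<t\le2h$. By \eqref{transport} and \eqref{sum},
\[
|(\partial_t-\Delta_x)E|\le C(2h)^{m-\frac N2}C_0^mm!+Ct^{-\frac N2-1}e^{-\frac{r_1^2}{16t}}\le Ce^{-\frac ch},
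\]
since $(2hC_0)^mm!\le(2\beta C_0)^m=2^{-m}$. For continuous $\psi$, the function $\int E(t,\cdot,y)\psi(y)\,dV_y$ converges uniformly to $\psi$ as $t\to0$. The maximum principle therefore gives
\[
\Big|e^{t\Delta}\psi(x)-\int E(t,x,y)\psi(y)\,dV_y\Big|\le Ce^{-\frac ch}\|\psi\|\quad\mbox{for } 0<t\le2h .
\]
By density this holds for all $\psi\in L^2(M)$. Finally, for real $x$ near $0$, the cutoffs $\kappa(d(x,y))$ and $\chi(y)$ differ only where $d(x,y)$ is bounded below by a positive constant. By \eqref{sum}, exchanging them produces an error $O(e^{-c/h}\|\psi\|)$, with a smaller $c$. This proves (2). \qed

\end{document}
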